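\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{constr}[thm]{Construction}
\newtheorem{assumption}[thm]{Assumption}
\numberwithin{equation}{section}
\newcommand\PP{{\mathbb{P}}}
\newcommand\CC{{\mathbb{C}}}
\newcommand\oo{{\mathcal O}}

\title{Bidouble covers and canonical surfaces of degree $18$ in $\PP^5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short, computer-free proof of the theorem of G.~and M.~Kapustka that $\PP^5$ contains a smooth regular surface of degree $18$ embedded by its complete canonical system. The surface is a bidouble cover of $\PP^1\times\PP^1$ blown up in six points. Changing the number of points gives every degree from $17$ to $24$.
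\end{abstract}
\maketitle

\section{Introduction}
Consider a smooth complex projective surface $S$ with $p_g=6$ whose canonical system embeds it in $\PP^5$. The inequalities of Castelnuovo and of Bogomolov--Miyaoka--Yau confine its degree to the interval
$$11\leq K_S^2\leq 63,$$
and one would like to know which of these values are attained.

By a theorem of Walter \cite{Walter}, such a surface is a Pfaffian locus. Catanese \cite{Cat97} used Pfaffians to produce examples with $K_S^2\leq 17$. The next degree was reached by G.~and M.~Kapustka \cite[Thm.~1.1]{KK}, and the purpose of this note is to give an elementary proof of their result.

\begin{thm}\label{main}
There is a smooth complex projective surface $S$ of general type with very ample canonical bundle and with $K_S^2=18$, $p_g(S)=6$, $q(S)=0$.
\end{thm}

This is the case $k=6$ of Theorem \ref{degree 24-k}, which gives such surfaces of degree $24-k$ for $0\leq k\leq 7$. We have not found the degrees $19,\dots,23$ in the literature.

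The proof in \cite{KK} bilinks a projection of the third Veronese surface through two cubics. A general projection lies on only one cubic, so a special center is needed. It is found by a computer search over $\mathbb{F}_{17}$ and lifted to a number field with the help of the Smith normal form of a $55\times 56$ polynomial matrix. The smoothness of the bilinked surface also rests on a Macaulay2 computation.

The work closest to ours is Catanese's later paper \cite{Cat16}. He shows that the bidouble cover of $\PP^1\times\PP^1$ branched along general curves of bidegrees $(2,3)$, $(2,3)$, $(4,1)$ is canonically embedded in $\PP^5$ with degree $24$. From that paper we take the bidegrees, the formula for the canonical map, condition (3) of Proposition \ref{curves}, and the idea of recovering the two rulings from the canonical coordinates. We combine this with a device that goes back to Burniat \cite{Burniat} (see also \cite{Cat99}): an ordinary triple point lying on all three branch curves lowers $K^2$ by one and leaves $p_g$ unchanged.

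Let us describe what remains to be done, since the theorem of \cite{Cat16} does not allow such points. First, we need branch curves with six common points which are otherwise in general position. We choose two of the curves freely, blow up six of their intersection points, and obtain the third curve by moving the first in its linear system. General position then comes down to a statement about hyperplane sections of a curve of genus $2$. Second, we must show that the canonical map is still an embedding, also over the exceptional curves. We do this by computing its scheme-theoretic fibers, which treats points and tangent vectors together.

In Section \ref{sec-prelim} we write down the covers and their canonical bundles. In Section \ref{sec-18} we choose the branch curves and prove the theorem. The proofs use only textbook facts, and none of the results quoted above.

\section{Preliminaries}\label{sec-prelim}
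Bidouble covers, i.e.~Galois covers with group $(\mathbb{Z}/2)^2$, are treated in \cite{Cat84} and \cite{Pardini}. We present them in a form adapted to the canonical map, and reprove the standard facts that we need.

Let $Y$ be a smooth projective surface over $\CC$, let $F_1,F_2,F_3$ be divisors on $Y$, and put
$$N=F_1+F_2+F_3-K_Y,\qquad V=\oo_Y(F_1)\oplus\oo_Y(F_2)\oplus\oo_Y(F_3).$$
Suppose that we are given curves $D_i=\{f_i=0\}\in|N-2F_i|$, $i=1,2,3$, subject to the following condition.

\begin{assumption}\label{snc}
The curves $D_1,D_2,D_3$ are smooth, any two of them meet transversally, and $D_1\cap D_2\cap D_3=\emptyset$.
\end{assumption}

\begin{constr}\label{cover}
Let $p\colon\PP(V)\to Y$ be the bundle of one-dimensional quotients of $V$, with tautological class $H$. The summands of $V$ give fiber coordinates $z_i\in H^0(\oo_{\PP(V)}(H-p^*F_i))$. Define $S\subset\PP(V)$ by the equations
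$$f_iz_j^2=f_jz_i^2,\qquad 1\leq i<j\leq 3,$$
and let $\pi\colon S\to Y$ be the restriction of $p$. We write $H$ also for $H|_S$.
\end{constr}

\begin{lemm}\label{invariants}
The scheme $S$ is smooth, $\pi$ is finite and flat of degree $4$, and
$$K_S\sim H,\qquad 2H\sim\pi^*N,\qquad \pi_*\oo_S(H)\cong V\oplus\omega_Y,$$
where the summand $V$ is embedded by $(z_1,z_2,z_3)$.
\end{lemm}

\begin{proof}
Cover $Y$ by open sets $U$ on which $N$ and the $F_i$ are trivial and one of the $f_i$, say $f_3$, has no zeros. The equations show that $z_3$ has no zeros on $\pi^{-1}(U)$. In the coordinates $t_i=z_i/z_3$ we get
$$\pi^{-1}(U)=\{t_1^2=f_1/f_3,\ \ t_2^2=f_2/f_3\}\subset U\times\mathbb{A}^2 .$$
Hence $\pi$ is finite, and $1,t_1,t_2,t_1t_2$ is a basis of $\pi_*\oo_S$ over $U$. By Assumption \ref{snc}, those of the functions $f_1/f_3$, $f_2/f_3$ which vanish at a given point are part of a system of local coordinates there. So $S$ is smooth, and the ramification divisor $R$ of $\pi$ has local equation $t_1t_2=0$. Globally, $R=\{z_1z_2z_3=0\}$.

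The quotients $f_i/z_i^2$ glue to a nowhere vanishing section $\theta$ of $\oo_S(\pi^*N-2H)$. Thus $2H\sim\pi^*N$, and on $S$ we have
\begin{equation}\label{theta}
f_i=\theta z_i^2,\qquad i=1,2,3.
\end{equation}
The product $\rho=\theta z_1z_2z_3$ is a section of $\oo_S(H-\pi^*K_Y)$ with divisor $R$, so the Hurwitz formula gives $K_S\sim\pi^*K_Y+R\sim H$. Finally, the map
$$(z_1,z_2,z_3,\rho)\colon V\oplus\omega_Y\to\pi_*\oo_S(H)$$
is an isomorphism, because over $U$ it is given by $z_3\cdot(t_1,\,t_2,\,1,\,f_3t_1t_2)$.
\end{proof}

\section{Blown-up quadrics and canonically embedded surfaces of degree $18$}\label{sec-18}
In this section we find three branch curves on a blown-up quadric and then study the canonical map of the resulting cover. Fix an integer $k$ with $0\leq k\leq 7$. For Theorem \ref{main}, take $k=6$.

\subsection{The branch curves}
Let $Q=\PP^1\times\PP^1$, with coordinates $\mathbf{u}=(u_0,u_1)$ and $\mathbf{v}=(v_0,v_1)$. The curve
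$$C=\{v_1u_0^4=v_0u_1^4\}$$
has bidegree $(4,1)$ and projects isomorphically onto the first factor. By Bertini's theorem there is a smooth irreducible curve $B$ of bidegree $(2,3)$ that meets $C$ transversally, in $14$ points. It has genus $2$ and is a double cover of the second factor.

Let $\sigma=(u,v)\colon Y\to Q$ be the blow-up of any $k$ points of $B\cap C$, with exceptional divisor $E=E_1+\dots+E_k$. Let $F$ and $G$ be fibers of $u$ and $v$ respectively, so that $K_Y=-2F-2G+E$. In the notation of Section \ref{sec-prelim}, we take
$$F_1=F_2=F,\qquad F_3=G,\qquad\text{and hence}\qquad N=4F+3G-E.$$
The strict transforms $D_1$ of $B$ and $D_3$ of $C$ are smooth and transversal, and they lie in the required classes:
$$D_1\sim 2F+3G-E=N-2F,\qquad D_3\sim 4F+G-E=N-2G.$$

\begin{prop}\label{curves}
For a general curve $D_2\in|D_1|$:
\begin{enumerate}
\item the curves $D_1,D_2,D_3$ satisfy Assumption \ref{snc};
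\item $D_1\cap D_2\cap E=\emptyset$;
\item the map $v$ is injective on $D_1\cap D_2$.
\end{enumerate}
\end{prop}

\begin{proof}
Being smooth and transversal to $D_3$ is an open condition on members of $|D_1|$. It holds for $D_1$ itself, so it holds for a general $D_2$.

The other assertions concern only the divisor that $D_2$ cuts on $D_1$. The line bundle $\oo_{D_1}(D_1)$ has degree $12-k\geq 5$ on a curve of genus $2$, so it is very ample \cite[Cor.~IV.3.2]{Har} and embeds $D_1$ in $\PP^{10-k}$. Since $H^1(\oo_Y)=0$, the restriction map
$$H^0(\oo_Y(D_1))\to H^0(\oo_{D_1}(D_1))$$
is surjective. Therefore $D_1\cap D_2$ is a general hyperplane section of $D_1\subset\PP^{10-k}$. Such a section is reduced and avoids the finite set $D_1\cap(D_3\cup E)$. This proves (1) and (2).

The lines joining two distinct points in a fiber of the double cover $v\colon D_1\to\PP^1$ form a one-dimensional family. Containing a given line imposes two conditions on a hyperplane. So a general hyperplane contains none of these lines, which proves (3).
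\end{proof}

\subsection{The canonical embedding}
Fix $D_2$ as in Proposition \ref{curves}, and let $\pi\colon S\to Y$ be the cover given by Construction \ref{cover}.

\begin{thm}\label{degree 24-k}
The surface $S$ is smooth and irreducible, with $K_S^2=24-k$, $p_g(S)=6$ and $q(S)=0$. Its canonical map $\varphi\colon S\to\PP^5$ is a closed embedding. In particular, $S$ is a minimal surface of general type.
\end{thm}

\begin{proof}
By Lemma \ref{invariants}, $S$ is smooth and
$$K_S^2=\tfrac14(\pi^*N)^2=N^2=24-k.$$
Pulling back by $\sigma$ does not change the cohomology of a line bundle. So $(h^0,h^1,h^2)$ equals $(2,0,0)$ for each of $\oo_Y(F)$ and $\oo_Y(G)$. For $\omega_Y$ it equals $(0,0,1)$, as $Y$ is rational. By the lemma, it equals $(6,0,1)$ for $\omega_S$. Thus $p_g(S)=6$, and Serre duality shows that $q(S)=0$ and that $S$ is connected. The lemma also gives a basis of $H^0(\omega_S)=H^0(V)$, in which
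$$\varphi=(z_1u_0:z_1u_1:z_2u_0:z_2u_1:z_3v_0:z_3v_1).$$
This formula defines a morphism on the whole of $\PP(V)$, which maps each fiber of $p$ isomorphically onto a plane. In particular, $\varphi$ embeds every fiber of $\pi$. Here and below, fibers and intersections are taken in the sense of schemes.

Let $Z\subset S$ be a non-empty fiber of $\varphi$, over the point $(a_1:a_2:a_3)\in\PP^5$ with $a_i\in\CC^2$. We claim that $\pi|_Z$ factors through a reduced point of $Y$. Granting this, $Z$ lies in a fiber of $\pi$, so it is itself a single reduced point. Hence $\varphi$ separates points and tangent vectors, and is a closed embedding.

To prove the claim, note that for some nowhere vanishing section $s$ of $\oo_Z(H)$ we have
\begin{equation}\label{fiber}
z_1\mathbf{u}=sa_1,\qquad z_2\mathbf{u}=sa_2,\qquad z_3\mathbf{v}=sa_3\qquad\text{on }Z.
\end{equation}
Neither of the vectors $\mathbf{u}$, $\mathbf{v}$ vanishes anywhere. So if $a_i=0$, then $z_i=0$ on $Z$, and $\pi|_Z$ factors through $D_i$ by \eqref{theta}. If $a_i\neq0$, then $z_i$ is invertible on $Z$, and $\pi|_Z$ factors through the fiber over $[a_i]\in\PP^1$ of $u$ (for $i=1,2$) or of $v$ (for $i=3$). There are three cases.

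\smallskip
\emph{Case 1: $a_3=0$.} Then $a_1$ or $a_2$ is non-zero, so $\pi|_Z$ factors through the intersection of $D_3$ with a fiber of $u$. This is a reduced point, because $u\colon D_3\to\PP^1$ is an isomorphism.

\smallskip
\emph{Case 2: $a_1=a_2=0$.} Then $a_3\neq 0$, so $\pi|_Z$ factors through the intersection of the reduced finite scheme $D_1\cap D_2$ with a fiber of $v$. This is a reduced point by Proposition \ref{curves}(3).

\smallskip
\emph{Case 3: $a_3\neq0$ and $(a_1,a_2)\neq(0,0)$.} Then $\pi|_Z$ factors through a fiber of $\sigma=(u,v)$, which is either a reduced point or one of the curves $E_j$. Suppose that it is $E_j$. By \eqref{fiber} the vectors $a_1,a_2$ are linearly dependent, say $\lambda a_1=\mu a_2$ with $(\lambda,\mu)\neq(0,0)$. Then $\lambda z_1=\mu z_2$ on $Z$, and \eqref{theta} gives
$$\lambda^2f_1-\mu^2f_2=0\qquad\text{on }Z.$$
As $D_1\cdot E_j=1$, the sections $f_1,f_2$ restrict to linear forms on $E_j\cong\PP^1$. These forms have no common zero by Proposition \ref{curves}(2), so they are linearly independent. Therefore $\lambda^2f_1-\mu^2f_2$ cuts out a single reduced point of $E_j$, and $\pi|_Z$ factors through it.
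\end{proof}

Taking $k=6$ proves Theorem \ref{main}.

\begin{rem}
For $k=0$ we recover surfaces from Catanese's family of degree $24$ \cite{Cat16}. For $k=6$ our surfaces differ from the bilinked surface $S_0$ of \cite{KK}. Indeed, the formula for $\varphi$ shows that they lie on the quadric $x_0x_3=x_1x_2$. On the other hand, the description of the Hartshorne--Rao module in \cite[\S 3]{KK} gives $h^1(\mathcal{I}_{S_0}(2))=4$. Since $h^0(2K_{S_0})=25$, it follows that $h^0(\mathcal{I}_{S_0}(2))=21-25+4=0$. We do not know whether the two kinds of surfaces are deformation equivalent.
\end{rem}

\begin{thebibliography}{Cat99}

\bibitem[Bur66]{Burniat}
P.~Burniat, \emph{Sur les surfaces de genre $P_{12}>1$}, Ann. Mat. Pura Appl. (4) \textbf{71} (1966), 1--24.

\bibitem[Cat84]{Cat84}
F.~Catanese, \emph{On the moduli spaces of surfaces of general type}, J. Differential Geom. \textbf{19} (1984), 483--515.

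\bibitem[Cat97]{Cat97}
F.~Catanese, \emph{Homological algebra and algebraic surfaces}, in: Algebraic Geometry, Santa Cruz 1995, Proc. Sympos. Pure Math. \textbf{62}, Part 1, Amer. Math. Soc., 1997, 3--56.

\bibitem[Cat99]{Cat99}
F.~Catanese, \emph{Singular bidouble covers and the construction of interesting algebraic surfaces}, in: Algebraic Geometry: Hirzebruch 70, Contemp. Math. \textbf{241}, Amer. Math. Soc., 1999, 97--120.

\bibitem[Cat16]{Cat16}
F.~Catanese, \emph{Canonical surfaces of higher degree}, arXiv:1602.01514 (2016).

\bibitem[Har77]{Har}
R.~Hartshorne, \emph{Algebraic Geometry}, Graduate Texts in Mathematics \textbf{52}, Springer, 1977.

\bibitem[KK16]{KK}
G.~Kapustka and M.~Kapustka, \emph{Bilinkage in codimension $3$ and canonical surfaces of degree $18$ in $\PP^5$}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{16} (2016), 767--787; arXiv:1312.2824.

\bibitem[Par91]{Pardini}
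R.~Pardini, \emph{Abelian covers of algebraic varieties}, J. Reine Angew. Math. \textbf{417} (1991), 191--213.

\bibitem[Wal96]{Walter}
C.~Walter, \emph{Pfaffian subschemes}, J. Algebraic Geom. \textbf{5} (1996), 671--704.

\end{thebibliography}
\end{document}
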